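\documentclass[reqno,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand*\mR{\mathbb{R}}
\newcommand*\mN{\mathbb{N}}
\newcommand*\mE{\mathbb{E}}
\newcommand*\mP{\mathbb{P}}
\newcommand*\cC{\mathcal{C}}
\newcommand*\cL{\mathcal{L}}
\newcommand*\one{\mathbf{1}}
\newcommand*\wtu{\widetilde{u}}

\begin{document}
\title{The extension problem for nonlocal L\'evy-type operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all symmetric L\'evy measures for which the nonlocal Dirichlet problem has a weak solution in every bounded $C^{1,1}$ set, for every exterior datum of finite energy. We do the same for Lipschitz sets. In each case the answer is an explicit condition, which is necessary and sufficient for the Sobolev spaces of the measure to have the extension property. No absolute continuity, isotropy or scaling is assumed, and all exponents $1\le p<\infty$ are allowed. Half-spaces have the extension property for every measure, with a constant that depends only on $p$.
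\end{abstract}

\maketitle

\section*{Introduction}

Let $\nu\neq0$ be a symmetric L\'evy measure on $\mR^n$ and let $\Omega$ be a bounded open set. We consider the Dirichlet problem
\begin{equation}\label{DP}
\begin{cases} Lu=f&\text{in }\Omega,\\ u=g&\text{in }\Omega^c,\end{cases}
\qquad\text{where}\quad Lu(x)=\mathrm{PV}\int_{\mR^n}(u(x)-u(x+z))\,d\nu(z).
\end{equation}
Its variational theory was developed by Felsinger, Kassmann and Voigt \cite{FKV} for kernels with densities, and by Rutkowski \cite{R} for arbitrary $\nu$. A weak solution exists exactly when $g$ has an extension to $\Omega$ with finite energy there. One expects this to hold when $g$ belongs to the Sobolev space $H_\nu(\Omega^c)$, that is, when $g$ is square integrable and has finite energy on $\Omega^c$. In \cite[Section 6]{R} this is proved for $C^{1,1}$ domains, by reflection, when $\nu$ has an isotropic density with a scaling property. Reflection is of no use for general measures, since it can turn every jump into one which $\nu$ does not charge.

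The aim of this paper is to solve the problem for all $\nu$. For the Dirichlet problem the relevant exponent below is $p=2$. Put $h(r)=\int(1\wedge|z|/r)^p\,d\nu(z)$ and consider two conditions, in which $e$ runs over all unit vectors and $r$ over $(0,1]$. The first is that for every $\Lambda>0$ there is $C$ such that
\begin{equation}\label{B}\tag{Ball}
h(r)\le C+C\int_{\{\Lambda|z|^2\le|e\cdot z|+r^2\}}\Big(1\wedge\frac{|e\cdot z|}{r^2}\Big)^p d\nu(z).
\end{equation}
The second is that for every nonempty open cone $\Gamma$ with vertex $0$ there is $C$ such that
\begin{equation}\label{C}\tag{Cone}
h(r)\le C+C\,\nu(\Gamma\setminus B_r)+C\int_{B_r}\Big(\frac{|e\cdot z|}{r}\Big)^p d\nu(z).
\end{equation}
We prove that extension is possible from all $C^{1,1}$ sets if and only if \eqref{B} holds, and from all Lipschitz sets if and only if \eqref{C} holds. From a half-space it is always possible. In particular, every isotropic measure and every nondegenerate stable measure allows extension from Lipschitz sets. On the other hand, for $L=(-\partial_1^2)^{1/4}+(-\partial_2^2)^{3/4}$ there are an annulus $\Omega$ and a function $g\in H_\nu(\Omega^c)$ for which \eqref{DP} has no weak solution.

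For fractional Sobolev spaces the extension problem was solved by Jonsson and Wallin \cite{JW} and Zhou \cite{Z}. For more general radial kernels see \cite{R} and \cite{F}. The optimal classes of exterior data are described in \cite{DK1}, \cite{GK} for kernels of fractional type, and in \cite{BGPR} for unimodal kernels with scaling. Some degenerate or singular measures of a fixed order can be reduced to the fractional case by comparing the forms, see \cite{D}, \cite{DK2} and the recent paper \cite{BH}. For spaces with different smoothness along the coordinate axes it is classical that the admissible domains depend on the ratios of the orders, through the horn conditions of \cite{BIN}. To our knowledge, there was no characterization of the admissible measures, and the general case was open even for the half-space.

The paper is arranged as follows. Section \ref{sec:pre} introduces our substitute for reflection: random paths made of a few jumps, each repeated many times. Section \ref{sec:func} contains the main results (Theorems \ref{half}, \ref{smooth} and \ref{lip}) and examples. In Section \ref{sec:ext} we construct the extension operator. As in the classical constructions \cite{S}, \cite{J}, it averages the function over points deeper in the set. Here the depth is measured by the intensity of jumps, and the averages are taken over endpoints of paths. In Section \ref{sec:nec} we prove the necessity of the conditions. The argument is an iteration over scales, in the spirit of the proof of the measure density condition in \cite{HKT}, but no Sobolev inequality is available to us. Section \ref{sec:app} returns to the Dirichlet problem.

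\section{Preliminaries}\label{sec:pre}

We fix $p\in[1,\infty)$ and a Borel measure $\nu\ne0$ on $\mR^n$ with
\[
\nu(\{0\})=0,\qquad \nu(-A)=\nu(A),\qquad \int(1\wedge|z|^p)\,d\nu(z)<\infty .
\]
Our notation is the following:
\begin{itemize}
\item $x=(x',x_n)$ with $x'\in\mR^{n-1}$, and $B_r=\{|x|<r\}$,
\item $\nabla_zu(x)=u(x+z)-u(x)$,
\item $[u]_T^p=\int_{\mR^n}\int_{T\cap(T-z)}|\nabla_zu(x)|^p\,dx\,d\nu(z)$ for a Borel set $T$,
\item $a\lesssim b$ means $a\le Cb$, and $a\approx b$ means $a\lesssim b\lesssim a$.
\end{itemize}
The dependence of the constants is specified in each section. The function $h$ is continuous and nonincreasing, and $h(tr)\ge t^{-p}h(r)$ for $t\ge1$. By Tonelli's theorem $[u]_T$ depends only on the a.e.\ class of $u$, and the measure $dx\,d\nu(z)$ is invariant under interchanging $x$ and $x+z$.

\begin{defi}
A \emph{move} is a pair $(z,j)\in\mR^n\times\mN$, which stands for the jump $z$ repeated $j$ times. A \emph{path} $\omega$ is a finite sequence of moves $(z_i,j_i)$. Its \emph{points} are $0$ and all the positions reached after the successive jumps. Its \emph{endpoint} is $Y=\sum_ij_iz_i$. We write $x+\omega\subseteq T$ if $x+y\in T$ for all points $y$ of $\omega$. A random path has \emph{cost at most} $K$ if for all Borel $T$ and $u$,
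\begin{equation}\label{cost}
\mE\int_{\{x:\,x+\omega\subseteq T\}}|u(x+Y)-u(x)|^p\,dx\le K[u]_T^p .
\end{equation}
\end{defi}

\begin{lem}\label{lemcost}
Suppose that a random path has at most $N$ moves, and that $\mE\sum_ij_i^pF(z_i)\le K\int F\,d\nu$ for all Borel $F\ge0$ with $F(0)=0$. Then its cost is at most $N^{p-1}K$.
\end{lem}
\begin{proof}
Let $F(z)=\int_{T\cap(T-z)}|\nabla_zu|^p\,dx$. By the triangle inequality in $L^p$, the integral in \eqref{cost} is at most $(\sum_ij_iF(z_i)^{1/p})^p\le N^{p-1}\sum_ij_i^pF(z_i)$.
\end{proof}

The next fact is an elementary relative of the Steinitz rearrangement lemma.

\begin{lem}\label{round}
Let $V$ be a symmetric convex set and $b=\sum_{i=1}^mt_iv_i$, where $t_i>0$ and $v_i\in V$. Take $\lfloor t_i\rfloor$ copies of each $v_i$. Their sum lies in $b+mV$, and they can be ordered so that all partial sums lie in $[0,b]+mV$.
\end{lem}
\begin{proof}
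Assign the time $l/t_i$ to the $l$-th copy of $v_i$ and order the copies by time. In a partial sum which ends at time $s\le1$, the coefficient of $v_i$ differs from $st_i$ by at most $1$. The first claim is clear.
\end{proof}

\section{Function spaces and extension sets}\label{sec:func}

\begin{defi}
For a Borel set $D$ let $W_\nu^p(D)$ be the space of functions with finite norm $(\|u\|_{L^p(D)}^p+[u]_D^p)^{1/p}$, and let $H_\nu(D)=W^2_\nu(D)$. We call $D$ an \emph{extension set} if every element of $W^p_\nu(D)$ is the restriction of an element of $W^p_\nu(\mR^n)$. An \emph{extension operator} is a linear map $E$ with $(Eu)|_D=u$, which is bounded both from $L^p(D)$ to $L^p(\mR^n)$ and from $W^p_\nu(D)$ to $W^p_\nu(\mR^n)$.
\end{defi}

By Fatou's lemma these are Banach spaces. A \emph{Lipschitz} (or $C^{1,1}$) \emph{set} will mean an open set with compact boundary, which near each boundary point is, after a rotation, the region above the graph of a Lipschitz (or $C^{1,1}$) function. Here are our main results.

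\begin{thm}\label{half}
For every $n$ and $\nu$, each half-space in $\mR^n$ has an extension operator whose two norms are bounded by a constant depending only on $p$.
\end{thm}

\begin{thm}\label{smooth}
The following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $\nu$ satisfies \eqref{B};
\item every $C^{1,1}$ set has an extension operator;
\item every ball is an extension set.
\end{enumerate}
\end{thm}

\begin{thm}\label{lip}
The following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $\nu$ satisfies \eqref{C};
\item every Lipschitz set has an extension operator;
\item every bounded convex open set is an extension set.
\end{enumerate}
\end{thm}

The implications (ii)$\Rightarrow$(iii) are trivial. We prove (i)$\Rightarrow$(ii) in Section \ref{sec:ext} and (iii)$\Rightarrow$(i) in Section \ref{sec:nec}.

\begin{exa}
If $\nu$ is invariant under orthogonal maps, then $\nu(\Gamma\setminus B_r)$ is a fixed multiple of $\nu(B_r^c)$, and $\int_{B_r}|e\cdot z|^pd\nu$ is a fixed multiple of $\int_{B_r}|z|^pd\nu$. So \eqref{C} holds, whatever the radial part of $\nu$ is. It also holds if $d\nu=r^{-1-\alpha}dr\,d\mu(\theta)$ in polar coordinates, where $0<\alpha<p$ and $\mu$ is not carried by a hyperplane. Indeed, $h(r)$ and the last integral in \eqref{C} are then both comparable to $r^{-\alpha}$.
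\end{exa}

\begin{exa}\label{axes}
Let $n\ge2$ and let $\nu$ be carried by the coordinate axes, with density $|t|^{-1-\alpha_i}$ on the $i$-th axis, where $0<\alpha_1\le\dots\le\alpha_n<p$. Then $h(r)\approx r^{-\alpha_n}$. The minimum over $e$ of the right-hand side of \eqref{B} is comparable to $r^{-2\alpha_1}$. For \eqref{C}, with a cone which avoids the axes, it is comparable to $r^{-\alpha_1}$. Thus \eqref{B} holds if and only if $\alpha_n\le2\alpha_1$, and \eqref{C} holds if and only if $\alpha_n=\alpha_1$. If all the densities equal $|t|^{-1}\one_{|t|<1}$, then $h(r)\approx\log(2/r)$, and \eqref{B} holds while \eqref{C} fails.
\end{exa}

\section{The extension operator}\label{sec:ext}

\subsection{Averaging along paths}

We begin with a general scheme. Let $D$ be open and let $I:\mR^n\to[0,\infty]$ be Borel and finite a.e. One should think of $I(x)$ as the rate at which the boundary is reached from $x$. Let $A,\lambda_0\ge1$. For $k\ge0$ put $\lambda_k=2^k\lambda_0$ and
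\[
U_k=\{I>\lambda_k\},\qquad \chi_k=1\wedge(I/\lambda_k-1)_+,\qquad T_k=\{x\in D:\lambda_k/A\le I(x)\le A\lambda_k\}.
\]
Suppose that for each $k$ we have a random path $\omega_k$ of cost at most $A/\lambda_k$, with endpoint $Y_k$, and a Borel weight $0\le q_k(x,\omega)\le A$ with $\mE q_k(x,\omega_k)=1$ for all $x$. A value $\omega$ of $\omega_k$ is \emph{$k$-admissible at} $x$ if $x\in U_k$ and $q_k(x,\omega)>0$. We set
\[
d_k(x,y)=|\chi_k(x)-\chi_k(y)|+\sup_\omega|q_k(x,\omega)-q_k(y,\omega)|
\]
and assume that this function is Borel.

\begin{prop}\label{glue}
Assume the following.
\begin{enumerate}[\upshape(a)]
\item $\int d_k(x,x+z)^p\,d\nu(z)\le A\lambda_k$ for all $x$ and $k$.
\item $\nu(\{z:x+z\notin D\})\le AI(x)$ for $x\in D$.
\item If $\omega$ is $k$-admissible at $x$ and has endpoint $Y$, then $x+Y\in T_k$. If moreover $x\in D$ and $I(x)\le4\lambda_k$, then $x+\omega\subseteq T_k$.
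\item If $\omega$ is $k$-admissible at $x$, and $\widetilde Y$ is the endpoint of a path which is $l$-admissible at $x$, with $|k-l|\le1$, then $x+\widetilde Y+\omega\subseteq T_k$.
\end{enumerate}
Then $D$ has an extension operator, with norms bounded in terms of $p$, $A$ and $\lambda_0$.
\end{prop}

\begin{proof}
The constants in this proof depend only on $p,A,\lambda_0$. For $u\in L^p(D)$ let
\[
u_k(x)=\one_{U_k}(x)\,\mE[q_k(x,\omega_k)u(x+Y_k)],\qquad u_{-1}=0,\qquad w_k=\one_{U_k}(u_k-u_{k-1}),
\]
\[
v=\sum_{k\ge0}(\chi_k-\chi_{k+1})u_k=\sum_{k\ge0}\chi_kw_k,\qquad Eu=\one_Du+\one_{D^c}v .
\]
The sums are finite a.e. The sets $T_k$ have bounded overlap, and $\|u_k\|_p\le A\|u\|_{L^p(T_k)}$ by (c). Jensen's inequality gives $\|v\|_p\lesssim\|u\|_{L^p(D)}$. Now let $u\in W^p_\nu(D)$ and $e_k=[u]^p_{T_k}$, so that $\sum e_k\lesssim[u]_D^p$.

\emph{Step 1: two averages at one point.} Let $|k-l|\le1$, and let $\omega,\widetilde\omega$ be independent copies of $\omega_k,\omega_l$. We compare both $u(x+Y)$ and $u(x+\widetilde Y)$ with $u(x+Y+\widetilde Y)$. By (d), \eqref{cost} and a translation in $x$,
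\begin{equation}\label{two}
\mE\int\one_{\{\omega,\widetilde\omega\text{ are admissible at }x\}}|u(x+Y)-u(x+\widetilde Y)|^p\,dx\lesssim\frac{e_k+e_l}{\lambda_k}.
\end{equation}
Put $o_k(x)=\mE[\one_{\{\omega_k\text{ is admissible at }x\}}|u(x+Y_k)-u_k(x)|]$. From \eqref{two} we get $\lambda_k\|o_k\|_p^p\lesssim e_k$, and $\lambda_k\|w_k\|_p^p\lesssim e_k+e_{k-1}$ for $k\ge1$. Let $S_k=\sum_{i\ge k}|w_i|$. Since
$\lambda_k^{1/p}\|S_k\|_p\le\sum_{i\ge k}2^{(k-i)/p}\lambda_i^{1/p}\|w_i\|_p$, Young's inequality for sequences yields
\begin{equation}\label{Sk}
\sum_k\lambda_k\|S_k\|_p^p\lesssim\sum_k\lambda_k\|w_k\|_p^p\lesssim\|u\|^p_{W^p_\nu(D)} .
\end{equation}

\emph{Step 2: one average at two points.} Write $x\sim_ky$ if $x,y\in U_k$ and $d_k(x,y)\le1/2$. For such a pair let $q_x=q_k(x,\omega_k)$, $q_y=q_k(y,\omega_k)$ and $m=q_x\wedge q_y$. Then $\mE m\ge1/2$ and
\begin{align*}
(\mE m)(u_k(x)-u_k(y))={}&\mE[m\,(u(x+Y_k)-u(y+Y_k))]\\
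&+\mE[(q_x-m)(u(x+Y_k)-u_k(x))]-\mE[(q_y-m)(u(y+Y_k)-u_k(y))].
\end{align*}
If $m>0$, then $x+Y_k$ and $y+Y_k$ lie in $T_k$. The last line is bounded by $d_k(x,y)(o_k(x)+o_k(y))$. So (a) gives
\begin{equation}\label{close}
\iint\one_{\{x\sim_kx+z\}}|\nabla_zu_k(x)|^p\,dx\,d\nu(z)\lesssim e_k+\lambda_k\|o_k\|^p_p\lesssim e_k .
\end{equation}

\emph{Step 3: the energy of $v$.} We claim that if $I(x),I(y)<\infty$, then
\begin{equation}\label{point}
|v(x)-v(y)|^p\lesssim\sum_{k\ge0}\one_{\{x\sim_ky\}}|u_k(x)-u_k(y)|^p+\sum_{k\ge0}d_k(x,y)^p\big(S_k(x)^p+S_k(y)^p\big).
\end{equation}
Let $k$ be the first index for which $d_k(x,y)>1/2$ or $\chi_k(x)\wedge\chi_k(y)<1$. At both points,
\[
v=u_{k-1}+\chi_kw_k+\sum_{i>k}\chi_iw_i .
\]
The first term is covered by \eqref{point}, because $k=0$ or $x\sim_{k-1}y$. If $d_k(x,y)>1/2$, then the rest is at most $S_k\le 2d_k(x,y)S_k$. Otherwise $\chi_k<1$, and hence $\chi_{k+1}=0$, at one of the points. So at both points the last sum is at most $\chi_{k+1}S_{k+1}\le d_{k+1}(x,y)S_{k+1}$. Moreover,
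\[
|\chi_k(x)w_k(x)-\chi_k(y)w_k(y)|\le(\chi_k(x)\wedge\chi_k(y))|w_k(x)-w_k(y)|+d_k(x,y)(S_k(x)+S_k(y)),
\]
and the minimum vanishes unless $x\sim_ky$. This proves \eqref{point}. By \eqref{Sk} and \eqref{close}, $[v]_{\mR^n}\lesssim\|u\|_{W^p_\nu(D)}$.

\emph{Step 4: jumps across the boundary.} On $D$ we have the convex combination
\[
u-v=(1-\chi_0)u+\sum_k(\chi_k-\chi_{k+1})(u-u_k).
\]
Here $I<2\lambda_0$ where $\chi_0<1$, and $\lambda_k<I<4\lambda_k$ where $\chi_k>\chi_{k+1}$. By the second part of (c) and \eqref{cost},
\[
\int_DI\,|u-v|^p\,dx\lesssim\|u\|^p_{L^p(D)}+\sum_ke_k .
\]
For $x\in D$ and $y\notin D$ we have $|Eu(x)-Eu(y)|\le|u(x)-v(x)|+|v(x)-v(y)|$. Together with (b) and Step 3 this gives $[Eu]_{\mR^n}\lesssim\|u\|_{W^p_\nu(D)}$.
\end{proof}

\subsection{Model domains}

Let $D=\{\rho>0\}$, where $\rho(x)=x_n-\phi(x')$, and let $M\ge1$. We consider three cases. In each of them we attach a seminorm to a point $x$ and a depth $\delta>0$.
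\[
\begin{array}{lll}
\text{Case I:}&\phi=0,&\|z\|_{x,\delta}=|z_n|/\delta;\\[2pt]
\text{Case II:}&\phi\text{ is $M$-Lipschitz},&\|z\|_{x,\delta}=|z|/\delta;\\[2pt]
\text{Case III:}&|\nabla\phi|\le1\text{ and }\nabla\phi\text{ is $M$-Lipschitz},\quad&\|z\|_{x,\delta}=|\nabla\rho(x)\cdot z|/\delta+|z|/\sqrt\delta .
\end{array}
\]
In Case I we take $M=1$. The following properties are immediate:
\begin{gather}
t^{-1}\|z\|_{x,\delta}\le\|z\|_{x,t\delta}\le t^{-1/2}\|z\|_{x,\delta}\qquad(t\ge1),\label{N1}\\
(1+M\|z\|_{x,\delta})^{-1}\|\cdot\|_{x,\delta}\le\|\cdot\|_{x+z,\delta}\le(1+M\|z\|_{x,\delta})\|\cdot\|_{x,\delta},\label{N2}\\
|\rho(x+z)-\rho(x)|\le2M\delta\|z\|_{x,\delta}\qquad(\|z\|_{x,\delta}\le1).\label{N3}
\end{gather}
In Case III the factor in \eqref{N2} may be replaced by $1+M|z|/\sqrt\delta$. We define
\[
I(x,\delta)=\int(1\wedge\|z\|_{x,\delta})^p\,d\nu(z),\qquad I(x)=I(x,|\rho(x)|),
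\]
with $I(x,0)=I(x,0^+)$. The function $I(x,\cdot)$ is continuous and nonincreasing, and tends to $0$ at infinity.

\begin{lem}\label{cut}
With constants depending only on $p$ and $M$, we have $\int|\nabla_z\chi_k(x)|^p\,d\nu(z)\lesssim\lambda_k$ for all $x$, and $\nu(\{z:x+z\notin D\})\lesssim I(x)$ for $x\in D$.
\end{lem}
\begin{proof}
By \eqref{N3}, a jump with $\|z\|_{x,\delta}\le1/(4M)$ changes $\rho$ by at most $\delta/2$. Taking $\delta=\rho(x)$ we get the second claim.

For the first, let $A_1$ be a large constant and choose $\delta$ with $I(x,\delta)=A_1\lambda_k$. If there is no such $\delta$, then the jumps with nonzero seminorm have mass at most $A_1\lambda_k$, the others do not change $I$, and we are done. The jumps with $\|z\|_{x,\delta}>1/(4M)$ have mass $\lesssim\lambda_k$. Consider any other $z$. If $|\rho(x)|\ge\delta$, then \eqref{N1}--\eqref{N3} give $|\log(I(x+z)/I(x))|\lesssim\|z\|_{x,\delta}$, and so $|\nabla_z\chi_k(x)|\lesssim\|z\|_{x,\delta}$. If $|\rho(x)|<\delta$, then $I(x)\ge2\lambda_k$ and $I(x+z)\ge I(x+z,2\delta)\ge2\lambda_k$, provided that $A_1$ is large. In this case $\nabla_z\chi_k(x)=0$.
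\end{proof}

\begin{proof}[Proof of Theorem \ref{half}]
We may assume that we are in Case I, where $I(x,\delta)=I(\delta)$ does not depend on $x$. Take $\lambda_0=1$ and $q_k=1$. If $U_k$ is empty, let $\omega_k$ be the empty path. Otherwise choose $\delta_k<\delta_k^*$ with $I(\delta_k)=\lambda_k$ and $I(\delta_k^*)=\lambda_k/2$. The measure
\[
(1\wedge z_n/\delta_k)^p\,\one_{\{0<z_n\le\delta_k^*\}}\,d\nu(z)
\]
has mass at least $\lambda_k/4$. Sample $z$ from its normalization, and let $\omega_k$ be the single move $(z,j)$ with $j=\lceil2\delta_k/z_n\rceil$. Since $j(1\wedge z_n/\delta_k)\le3$, the cost is at most $4\cdot3^p/\lambda_k$.

The last coordinate increases along $\omega_k$, and its final value is in $[2\delta_k,3\delta_k^*]$. On $U_k$ we have $|x_n|<\delta_k$. Hence the last coordinate of $x+Y_k$ is in $[\delta_k,4\delta_k^*]$. Along the paths in (c) and (d) it stays in $[x_n,4\delta_k^*]$ and $[\delta_l,4\delta_l^*+3\delta_k^*]$, respectively. At all these points $7^{-p}\lambda_k/4\le I\le4\lambda_k$. By Lemma \ref{cut}, Proposition \ref{glue} applies with $A$ depending only on $p$.
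\end{proof}

\subsection{Paths in Lipschitz and $C^{1,1}$ domains}

In this subsection $\nu$ is infinite, and either we are in Case II and \eqref{C} holds, or we are in Case III and \eqref{B} holds. The functions $h$ and $I(x,\cdot)$ then decrease strictly from $\infty$ to $0$. Constants may depend on $n,p,M,\nu$. We fix
\[
\eta=10^{-3},\qquad\kappa=\frac{\eta}{100nM},\qquad j_0=\lceil4/\kappa\rceil .
\]
Given a base point $a\in\mR^n$, we measure the height of a vector by $\gamma$ and the possible loss of height by $\beta$:
\[
\gamma(y)=y_n,\quad\beta(y)=M|y'|\quad\text{(Case II)},\qquad\gamma(y)=\nabla\rho(a)\cdot y,\quad\beta(y)=M|y|^2\quad\text{(Case III)}.
\]
In both cases $\sqrt\beta$ is subadditive. On the set of moves we use the measure $d\mu(z,j)=j^{-p-1}d\nu(z)$.

\begin{lem}\label{stage}
There is $c>0$ with the following property. If $I=I(a,\delta)\ge1/c$, then there is a random path made of at most $1/c$ independent moves, such that:
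\begin{enumerate}[\upshape(i)]
\item each move $(z,j)$ has law $\lesssim\mu/I$, satisfies $\|jz\|_{a,\delta}\ge\kappa$, and $\mE j^pF(z)\lesssim I^{-1}\int F\,d\nu$ for all Borel $F\ge0$;
\item each point $y$ satisfies $\gamma(y)\ge-\eta\delta$, $\ \beta(y)\le\eta(\delta+\gamma(y))$, and $I(a,\delta+\gamma(y))\ge cI$;
\item the endpoint satisfies $\gamma(Y)\ge4\delta$ and $I(a,\gamma(Y)/2)\le(1-c)I$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\|\cdot\|=\|\cdot\|_{a,\delta}$. Since $I\le h((\delta\wedge\sqrt\delta)/3)$, we may assume that $\sqrt\delta\le\kappa/2$. Let $z^\flat=z'/\delta$ in Case II and $z^\flat=z/\sqrt\delta$ in Case III. Let $\Xi$ be the compact convex set of vectors $\xi$ of the form
\[
\xi\cdot z=\gamma(z)/\delta+w\cdot z^\flat,\qquad|w|\le1/\kappa .
\]
Thus $|\xi\cdot z|\le(1+1/\kappa)\|z\|$. Put $J=\{z:\gamma(z)\ge\kappa\delta,\ j_0\beta(z)\le\eta\gamma(z)\}$. We first show that
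\begin{equation}\label{dich}
I\lesssim1+\nu(J)+\int_{\{\|z\|\le3\kappa\}}|\xi\cdot z|^p\,d\nu(z),\qquad\xi\in\Xi .
\end{equation}
In Case II we apply \eqref{C} with $\Gamma=\{j_0\beta<\eta\gamma\}$, $r=2\kappa\delta$ and $e=\xi/|\xi|$. This suffices, because $|\xi|\ge1/\delta$ and $\Gamma\setminus B_r\subseteq J$.

In Case III we have $1/2\le\delta|\xi|\le2$. Let $S=\{z:\Lambda|z|^2\le2\delta(|\xi\cdot z|+1)\}$. If $\Lambda=\Lambda(n,M)$ is large, then every $z\in S$ with $|\xi\cdot z|<2\kappa$ has $\|z\|\le3\kappa$, and every $z\in S$ with $\xi\cdot z\ge2\kappa$ lies in $J$. We have $\|z\|\lesssim|\xi\cdot z|+|z|/\sqrt\delta$ for all $z$, and $|z|\gtrsim\sqrt\delta$ outside $S$. Therefore
\[
I\lesssim h(\sqrt\delta)+\int_S(1\wedge|\xi\cdot z|)^p\,d\nu\lesssim1+\int_S(1\wedge|\xi\cdot z|)^p\,d\nu,
\]
where we used \eqref{B} with $r=\sqrt\delta$ and $e=\xi/|\xi|$. By the symmetry of $\nu$ we get \eqref{dich}.

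We also note that if $\delta^*\ge2\delta$, then by \eqref{N1},
\begin{equation}\label{drop}
I-I(a,\delta^*)\ge(1-2^{-1/2})\int_{\{\|z\|_{a,\delta^*}\le1/2\}}(1\wedge\|z\|)^p\,d\nu(z).
\end{equation}
Since $I$ is large, \eqref{dich} leaves two possibilities.

\emph{Long jumps: $\nu(J)\gtrsim I$.} Choose $t_1\le t_2$ so that each of the sets $\{\gamma\le t_1\}$, $\{t_1\le\gamma\le t_2\}$, $\{\gamma\ge t_2\}$ carries at least one third of the finite measure $\nu|_J$. Sample $z$ from $\nu|_J$ conditioned on the middle set, and take the single move $(z,j_0)$. Then (i) holds and $\gamma(Y)\ge4\delta$. For $i\le j_0$ we have $\beta(iz)\le i^2\beta(z)\le\eta\gamma(iz)$ and $\delta+\gamma(iz)\lesssim t_2$. The jumps in the third set now give the last inequality in (ii). Let $\delta^*=\gamma(Y)/2\ge j_0t_1/2$. Every $\tilde z\in J$ in the first set has $\|\tilde z\|_{a,\delta^*}\le4/j_0$ and $\|\tilde z\|\ge\kappa$. So \eqref{drop} gives (iii).

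\emph{Short jumps: the integral in \eqref{dich} is $\gtrsim I$ for every $\xi\in\Xi$.} Here we build a zigzag. Let $\sigma$ be the restriction of $\mu/I$ to the moves with $\|z\|\le3\kappa\le j\|z\|\le6\kappa$. Since $\sum_{t\le j\le2t}1/j\approx1$ for $t\ge1$, the total mass of $\sigma$ is $\lesssim1$, and
\[
\int j^pF(z)\,d\sigma\lesssim I^{-1}\int F\,d\nu,\qquad\int|\xi\cdot jz|^p\,d\sigma\gtrsim1\quad(\xi\in\Xi).
\]
The last integrand is bounded and $\sigma$ is symmetric in $z$. Hence there is a constant $c_1>0$ such that $\sigma(\xi\cdot jz\ge2c_1)\ge2c_1$ for all $\xi\in\Xi$.

Split the ball $\{\|v\|\le6\kappa\}$ into $N_1\lesssim1$ Borel cells of $\|\cdot\|$-diameter at most $c_1\kappa/5$. Call a cell $Q$ heavy if $\sigma(jz\in Q)\ge c_1/N_1$, and select one point in each heavy cell. For every $\xi\in\Xi$ some heavy cell meets $\{\xi\cdot v\ge2c_1\}$, and its selected point satisfies $\xi\cdot v\ge c_1$. By the minimax theorem, some convex combination $b$ of the selected points satisfies $\xi\cdot b\ge c_1$ for all $\xi\in\Xi$. This means that
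\[
\gamma(b)/\delta-|b^\flat|/\kappa\ge c_1 .
\]
Let $t=5\delta/\gamma(b)\le5/c_1$, so that $\gamma(tb)=5\delta$ and $|tb^\flat|\le5\kappa$. By Carath\'eodory's theorem and Lemma \ref{round} there is a sequence of at most $t$ selected points whose partial sums stay within distance $6(n+1)\kappa$ of $[0,tb]$ and end within that distance of $tb$.

Replace each term of the sequence by an independent move, sampled from $\sigma$ conditioned on $jz$ lying in the cell of that term. Then (i) holds, and the partial sums change by at most $\kappa$. By convexity, all points $y$ of the resulting path are within $(6n+7)\kappa$ of $[0,tb]$. Consequently $-\eta\delta\le\gamma(y)\le6\delta$, $\beta(y)\le\eta\delta/2$, and $\gamma(Y)\ge4\delta$. This gives (ii). Finally $\int_{\{\|z\|\le3\kappa\}}\|z\|^pd\nu\gtrsim I$, so \eqref{drop} gives (iii).
\end{proof}

We now iterate the lemma. Let $b_0=20^p$. For $a\in\mR^n$ and $\lambda>0$ define $\delta_0$ by $I(a,\delta_0)=b_0\lambda$, and put $s(y)=\delta_0+\gamma(y)$. We call a path \emph{$(a,\lambda)$-regular} if its points $y$ and its endpoint $Y$ satisfy
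\begin{gather}
\gamma(y)\ge-\eta\delta_0,\qquad\beta(y)\le16\eta\,s(y),\qquad I(a,s(y))\ge c_2\lambda,\label{R1}\\
\gamma(Y)\ge4\delta_0,\qquad I(a,s(Y))\le\lambda/b_0 .\label{R2}
\end{gather}
Here $c_2>0$ is a small constant provided by the next proof.

\begin{lem}\label{regular}
If $\lambda_0$ is large, then for all $\lambda\ge\lambda_0$ and $a\in\mR^n$ there is a random $(a,\lambda)$-regular path with at most $N\lesssim1$ moves and with cost $\lesssim1/\lambda$. Given the previous moves, each move has law $\lesssim\mu/\lambda$, and it satisfies $\|jz\|_{a,\delta_0}\ge\kappa$.
\end{lem}
\begin{proof}
Start from $y_0=0$. Given $y_i$, let $\delta$ be the largest number of the form $2^m\delta_0$ which does not exceed $s(y_i)$. If $I(a,\delta)\le\lambda/b_0$, stop. Otherwise append the path of Lemma \ref{stage} for $(a,\delta)$, and call the new position $y_{i+1}$. By (iii), $s(y_{i+1})\ge3s(y_i)$, and the value of $I(a,\delta)$ drops at least by the factor $1-c$. So the number of stages is bounded, and \eqref{R2} holds. At each stage $I(a,\delta)\approx\lambda$ and $\delta\ge\delta_0$. With Lemma \ref{lemcost} this gives the claims on the moves and on the cost.

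Let $y$ be a point of the stage which starts at $y_i$. By (ii) we have $s(y)\ge(1-\eta)s(y_i)$ and $s(y)\le3(\delta+\gamma(y-y_i))$. This yields the first and third inequalities in \eqref{R1}. The second follows from
\[
\sqrt{\beta(y)}\le\sqrt{\eta s(y)}+\sum_{l=1}^i\sqrt{\eta s(y_l)}\le4\sqrt{\eta s(y)} .\qedhere
\]
\end{proof}

In Case II nothing depends on $a$. In Case III the paths for different base points could lead to the same place too often. We avoid this by showing that a single random path serves all base points.

\begin{lem}\label{common}
In Case III, for every $\lambda\ge\lambda_0$ there is a random path of cost $\lesssim1/\lambda$ which, for each $a$, is $(a,\lambda)$-regular with probability $\gtrsim1$.
\end{lem}
\begin{proof}
Define $R$ by $h(R)=b_0\lambda$. Since $h(\sqrt\delta)\le I(a,\delta)$, we have
\begin{equation}\label{R}
R\le\sqrt{\delta_0}\quad\text{for every }a .
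\end{equation}
The set $X$ of all $\xi$ with $|\xi|\le2R^{-2}$ and $\int(1\wedge|\xi\cdot z|)^pd\nu\le b_0\lambda$ is a compact neighborhood of $0$. It contains $\nabla\rho(a)/\delta_0$ for every $a$. Choose $\xi_1,\dots,\xi_n\in X$ with the largest absolute value of the determinant. By Cramer's rule, $|\xi\cdot z|\le\sum_i|\xi_i\cdot z|$ for $\xi\in X$. So, whatever $a$ is, the moves in Lemma \ref{regular} belong to
\[
Z=\Big\{(z,j):j\Big(|z|/R+\sum_i|\xi_i\cdot z|\Big)\ge\kappa\Big\}.
\]
Since $\sum_{j\ge\kappa/t}j^{-p-1}\lesssim(1\wedge t)^p$, we have $\mu(Z)\lesssim\lambda$.

Pad the paths to length $N$ with the trivial move $o=(0,1)$. Their laws $\mP_a$ then satisfy $\mP_a\lesssim\mathfrak m$, where $\mathfrak m=(\delta_o+\lambda^{-1}\mu|_Z)^{\otimes N}$ has total mass $|\mathfrak m|\lesssim1$. Let $G_a$ be the set of $(a,\lambda)$-regular paths at which $d\mP_a/d\mathfrak m\ge1/(2|\mathfrak m|)$. Then $\mP_a(G_a)\ge1/2$, so $\mathfrak m(G_a)\ge2c_3$ for a constant $c_3>0$. Also $\mathfrak m|_{G_a}\lesssim\mP_a$.

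Choose points $a_1,a_2,\dots$ successively, as long as possible, so that each $G_{a_l}$ has mass at least $c_3$ outside the earlier sets. This stops after at most $|\mathfrak m|/c_3$ steps. The union $G$ of the chosen sets satisfies $\mathfrak m(G\cap G_a)\ge c_3$ for every $a$. The normalization of $\mathfrak m|_G$ is the required law. It is $\lesssim\sum_l\mP_{a_l}$, so its cost is $\lesssim1/\lambda$.
\end{proof}

\begin{prop}\label{model}
Under the assumptions of this subsection, $D=\{\rho>0\}$ has an extension operator.
\end{prop}
\begin{proof}
In Case II let $\omega_k$ be the path of Lemma \ref{regular} for $\lambda=\lambda_k$, and let $q_k=1$. In Case III let $\omega_k$ and $R$ be as in Lemma \ref{common} for $\lambda=\lambda_k$. Take a standard partition of unity $(\varphi_a)$, indexed by a lattice, such that $\varphi_a$ is supported in $a+B_{\eta R/M}$ and $\sum_a|\nabla_z\varphi_a|\lesssim1\wedge|z|/R$. Put
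\[
q_k(x,\omega)=\sum_a\varphi_a(x)\,\frac{\one_{\{\omega\text{ is $(a,\lambda_k)$-regular}\}}}{\mP(\omega_k\text{ is $(a,\lambda_k)$-regular})} .
\]
As $h(R)\lesssim\lambda_k$, Lemma \ref{cut} gives (a) and (b) of Proposition \ref{glue}. It remains to check (c) and (d) for large $A$.

Let $\omega$ be $k$-admissible at $x$. It is $(a,\lambda_k)$-regular for some $a$, and in Case III we have $M|x-a|\le\eta\sqrt{\delta_0}$ by \eqref{R}. For $\delta\ge\delta_0/2$ the norms $\|\cdot\|_{x,\delta}$ and $\|\cdot\|_{a,\delta}$ differ at most by the factor $2$. So \eqref{R1} and \eqref{R2} give, for all points $y$ of $\omega$,
\begin{equation}\label{facts}
I(x,s(y))\approx\lambda_k,\qquad\|y\|_{x,s(y)}\lesssim1,\qquad I(x,\delta_0)\ge10\lambda_k,\qquad I(x,s(Y)/10)\le\lambda_k .
\end{equation}
In particular $|\rho(x)|<s(Y)/10$, because $x\in U_k$. Let $\widetilde\omega$ be $l$-admissible at $x$, with $|k-l|\le1$, and mark its data with a tilde. From \eqref{R1} and the Lipschitz bound (Case II) or Taylor's formula at $x$ (Case III) we get
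\begin{align*}
|\rho(x+y)-\rho(x)-\gamma(y)|&\le s(y)/50,\\
|\rho(x+\widetilde Y+y)-\rho(x)-\widetilde\gamma(\widetilde Y)-\gamma(y)|&\le(\widetilde s(\widetilde Y)+s(y))/50 .
\end{align*}
In Case III we used here that $|\nabla\rho(x)\cdot y-\gamma(y)|\le\eta\sqrt{\delta_0}\,|y|\le\eta s(y)$.

There are three kinds of points to consider.
\begin{itemize}
\item Since $\gamma(Y)\ge\frac45s(Y)$, we have $\rho(x+Y)\approx s(Y)$.
\item If $x\in D$ and $I(x)\le4\lambda_k$, then $\rho(x)>\delta_0$ by \eqref{facts}. Hence $\rho(x+y)\approx\rho(x)\vee s(y)$.
\item We have $I(x,\widetilde s(\widetilde Y)/10)\le\lambda_l<I(x,\delta_0)$, so $\delta_0<\widetilde s(\widetilde Y)/10$. Hence $\rho(x+\widetilde Y+y)\approx\widetilde s(\widetilde Y)\vee s(y)$.
\end{itemize}
In each case the point $\bar x$ in question lies in $D$, and $\rho(\bar x)\approx\bar\delta$ for a number $\bar\delta$ with $I(x,\bar\delta)\approx\lambda_k$ and $\|\bar x-x\|_{x,\bar\delta}\lesssim1$. By \eqref{N1} and \eqref{N2}, $I(\bar x)\approx\lambda_k$.
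\end{proof}

\begin{proof}[Proof of {\upshape(i)$\Rightarrow$(ii)} in Theorems \ref{smooth} and \ref{lip}]
If $\nu$ is finite, we extend by zero. Otherwise we localize. Multiplication by a bounded Lipschitz function is bounded on $W^p_\nu$ of any set, and both conditions are preserved when $\nu$ is rotated. Cover $\partial D$ by finitely many open sets $O_i$ such that $D\cap O_i=D_i\cap O_i$, where $D_i$ is a rotated model domain. Let $E_i$ be the operator given by Proposition \ref{model}. Choose $\zeta_i,\zeta_i^*\in C_c^\infty(O_i)$ such that $\zeta_0=1-\sum_i\zeta_i$ vanishes near $\partial D$ and $\zeta_i^*=1$ on the support of $\zeta_i$. The jumps longer than a fixed number have finite mass. Therefore, after extension by zero, $\zeta_iu\in W^p_\nu(D_i)$ and $\zeta_0u\in W^p_\nu(\mR^n)$, with control of the norms. We put $Eu=\zeta_0u\one_D+\sum_i\zeta_i^*E_i(\zeta_iu)$.
\end{proof}

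\begin{rem}
Let $\nu$ be infinite. By \eqref{R1}, the endpoints of $(a,\lambda)$-regular paths tend to $0$ uniformly as $\lambda\to\infty$. So near $\partial D_i$ the value $E_iu(x)$ is an average of $u$ over points close to $x$. In particular, if $u=1$ in $D$ near $\partial D$, then $Eu\ge1/2$ a.e.\ in a neighborhood of $\partial D$.
\end{rem}

\section{Necessity of the conditions}\label{sec:nec}

We test the extension property on caps of convex sets. Let $D$ be bounded, convex and open, and let $\ell$ be a nonconstant affine function with $\inf_D\ell=0$. Put $\cC_t=\cC_t(\ell)=\{x\in D:\ell(x)<t\}$ and $\cC=\cC_1$. Let $\|\cdot\|_\ell$ be the norm whose open unit ball is $\cC-\cC$, and let
\[
I(\ell)=\int_{\mR^n}(1\wedge\|z\|_\ell)^p\,d\nu(z),\qquad G(\ell)=1+\int_{D-\cC}(1\wedge|\nabla\ell\cdot z|)^p\,d\nu(z).
\]
We use two kinds of sets $D$, each with a family $\cL$ of functions $\ell$.
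\begin{itemize}
\item $D$ is a ball of radius $R$, and $\cL$ corresponds to the caps $\cC$ of height at most $R/4$.
\item $D=\{x\in\Gamma_0:e_0\cdot x<1\}$, where $|e_0|=1$ and $\Gamma_0$ is an open convex cone with $e_0\cdot x>0$ on $\overline{\Gamma_0}\setminus\{0\}$. The family $\cL$ consists of the linear functions which are positive on $\overline{\Gamma_0}\setminus\{0\}$ and have $\cC\subseteq\{e_0\cdot x<1/4\}$.
\end{itemize}

\begin{lem}\label{geom}
In both cases there are $c_0,r_0>0$ such that for all $\ell\in\cL$:
\begin{enumerate}[\upshape(i)]
\item if $\ell'$ is affine, $\inf_D\ell'=0$ and $\cC_1(\ell')\subseteq\cC_{1/4}(\ell)$, then $\ell'\in\cL$;
\item $\cC_t-\cC_t\subseteq c_0\sqrt t\,(\cC-\cC)$ for $0<t\le1$;
\item if $z\in D-\cC_{1/4}$ and $|z|\le r_0$, then $|\cC_{1/2}\cap(D-z)|\ge|\cC|/c_0$.
\end{enumerate}
\end{lem}
\begin{proof}
In (iii) write $z=y-x$ with $y\in D$ and $x\in\cC_{1/4}$. We need a set of vectors $v$, of measure comparable to $|\cC|$, with $x+v\in\cC_{1/2}$ and $y+v\in D$.

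Consider the cone. In (i), convexity shows that $\Gamma_0\cap\{\ell'<1\}=\cC_1(\ell')$. This set is bounded, so $\nabla\ell'$ is positive on $\overline{\Gamma_0}\setminus\{0\}$, and $\ell'(0)=0$. Claim (ii) holds because $\cC_t=t\cC$. In (iii) take $r_0=1/4$ and $v\in\cC_{1/4}$.

For the ball, (i) is clear. Choose coordinates in which $D=\{|x|^2<2Rx_n\}$ and $\ell=x_n/\delta$. The cap $\cC_t$ has height $t\delta$ and width comparable to $\sqrt{Rt\delta}$, which gives (ii). In (iii) take $r_0=R/4$, so that $y_n\le R/2$, and all $v$ with $\delta/8<v_n<\delta/4$, $|v'|<\sqrt{R\delta}/100$ and $v'\cdot y'\le0$. Adding such a $v$ increases the function $2Rx_n-|x|^2$ both at $x$ and at $y$.
\end{proof}

An extension of a function supported in a cap may spread far away, and we do not assume that it has a comparable $L^p$ norm. For this reason the next result is proved by descent.

\begin{prop}\label{caps}
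If $D$ is as above and is an extension set, then $\sup_{\ell\in\cL}I(\ell)/G(\ell)<\infty$.
\end{prop}
\begin{proof}
We will find $\theta>0$ such that
\begin{equation}\label{descent}
\ell\in\cL,\ G(\ell)\le\theta I(\ell)\quad\Longrightarrow\quad G(\ell')\le G(\ell)/2\ \text{ and }\ I(\ell')\ge I(\ell)\ \text{ for some }\ell'\in\cL .
\end{equation}
The implication can be iterated, and $G\ge1$. So its premise never holds, which is the assertion.

Let $G=G(\ell)\le\theta I(\ell)$, and let $N$ be a large integer. The constants below depend on $n,p,\nu,D$, but not on $\ell$, $N$ or $\theta$. We will choose $N$ first, and then $\theta$ so that $N^p\theta$ is small.

\emph{Step 1: spreading the extension.} The function $u=(1-\ell)_+$ satisfies $\|u\|^p_{W^p_\nu(D)}\le2G|\cC|$. By the open mapping theorem it has an extension with $\|\wtu\|^p_{W^p_\nu(\mR^n)}\lesssim G|\cC|$. By John's theorem, $\|z\|_\ell$ is comparable to the maximum of the absolute values of $n$ linear forms. Hence there is $\zeta\in\mR^n$ with $|\zeta\cdot z|\le\|z\|_\ell$ for all $z$ and $\int(1\wedge|\zeta\cdot z|)^pd\nu\gtrsim I(\ell)$.

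Sample $z$ from the normalization of $(1\wedge(\zeta\cdot z)_+)^pd\nu(z)$, and independently sample $i$ uniformly from $\{1,\dots,N\}$. Put $Z=i\lceil1/(\zeta\cdot z)\rceil z$ and $w(x)=\mE\wtu(x+Z)$. By Lemma \ref{lemcost},
\begin{equation}\label{near}
\|w-u\|^p_{L^p(D)}\lesssim N^pI(\ell)^{-1}[\wtu]^p_{\mR^n}\lesssim N^p\theta\,|\cC| .
\end{equation}
For a given $z$, each translate of $-\cC$ contains at most one of the $N$ values of $Z$. Thus $\int_\cC\mE F(x+Z)\,dx\le N^{-1}\int F$ for every $F\ge0$. Let $\varepsilon(z)=|\cC|^{-1/p}\|\nabla_zw\|_{L^p(\cC)}$. Taking $F=|\nabla_z\wtu|^p$ and $F=|\wtu|^p$, we obtain
\begin{equation}\label{small}
\int\varepsilon(z)^p\,d\nu(z)\lesssim G/N,\qquad1\lesssim|\cC|^{-1}\|w\|^p_{L^p(\cC)}\lesssim G/N .
\end{equation}
The lower bound follows from \eqref{near} and $|\cC_{1/2}|\ge2^{-n}|\cC|$. In the same way \eqref{near} shows that for Borel sets $Q$,
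\begin{equation}\label{obs}
Q\subseteq\cC_{1/2},\quad Q+y\subseteq D,\quad|Q|\gtrsim|\cC|,\quad\nabla\ell\cdot y\gtrsim1\quad\Longrightarrow\quad\|\nabla_yw\|_{L^p(Q)}\gtrsim|\cC|^{1/p},
\end{equation}
because $|\nabla_yu|\ge\frac12\wedge(\nabla\ell\cdot y)$ on $Q$.

\emph{Step 2: a new cap.} Let $a\in\overline D$ satisfy $\ell(a)=0$. The set $\cC_{1/2}$ contains $(a+\cC)/2$. So by John's theorem there are $s=s(n)>0$ and $x_0$ such that $x_0+4V\subseteq\cC_{1/2}$, where $V=s(\cC-\cC)$. For $t\in(0,1/4]$ put
\[
V'=\cC_{2t}-\cC_{2t},\qquad\tau=s\sqrt t/c_0,\qquad P=\{\tfrac\tau t(x-a):x\in\overline D,\ \ell(x)=t\}.
\]
The set $P$ is compact and convex, and $\nabla\ell\cdot b=\tau$ for $b\in P$. By Lemma \ref{geom}(ii), $P\subseteq\overline V$, and we can fix the constant $t$ so small that $(n+1)V'\subseteq V$ and $2(n+1)t\le\tau/4$.

Let $K$ be the convex set of all finite sums $\sum t_iz_i$ with $t_i\ge0$, $z_i\in V'$ and $\sum t_i\varepsilon(z_i)\le c_4$. We claim that if the constant $c_4>0$ is small, then $K$ does not meet the open neighborhood $\{b\in2V:\nabla\ell\cdot b>\tau/2\}$ of $P$.

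Suppose that $b=\sum t_iz_i$ lies in both sets. By Carath\'eodory's theorem for the cone spanned by the vectors $(z_i,\varepsilon(z_i))$, we may assume that there are at most $n+1$ terms. Lemma \ref{round} gives a chain of jumps from $0$ to $y=\sum\lfloor t_i\rfloor z_i$ which stays in $3V$, and $\nabla\ell\cdot y\ge\tau/4$. For $Q=x_0+V$ the triangle inequality gives
\[
\|\nabla_yw\|_{L^p(Q)}\le|\cC|^{1/p}\sum t_i\varepsilon(z_i)\le c_4|\cC|^{1/p},
\]
which contradicts \eqref{obs}. The claim is proved.

Since $0\in K$, the separation theorem yields $\xi$ with $\xi\cdot b\le1$ on $K$ and $\xi\cdot b\ge1$ on $P$. The first inequality implies that
\begin{equation}\label{xi}
\xi\cdot z\le\varepsilon(z)/c_4,\qquad z\in V' .
\end{equation}
The second, together with the convexity of $D$, gives $\xi\cdot(x-a)\ge t/\tau$ for all $x\in D$ with $\ell(x)\ge t$. Define
\[
\ell'(x)=\frac\tau t\Big(\xi\cdot x-\inf_{y\in D}\xi\cdot y\Big).
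\]
Then $\cC_1(\ell')\subseteq\cC_t$. Hence $\ell'\in\cL$ and $I(\ell')\ge I(\ell)$.

\emph{Step 3: the bound for $G(\ell')$.} Let $z=y-x$ with $y\in D$ and $x\in\cC_t$, and suppose that $z\notin V'$ and $|z|\le r_0$. Then $y\notin\cC_{2t}$, so $\nabla\ell\cdot z\ge t$. By Lemma \ref{geom}(iii) and \eqref{obs}, $\varepsilon(z)\gtrsim1$. On $V'$ we use \eqref{xi} and the symmetry of $\nu$. The jumps with $|z|>r_0$ have mass $\lesssim1$. Altogether, by \eqref{small},
\[
G(\ell')\lesssim1+\int\varepsilon(z)^p\,d\nu(z)\lesssim G/N .
\]
For large $N$ this proves \eqref{descent}.
\end{proof}

\begin{proof}[Proof of {\upshape(iii)$\Rightarrow$(i)} in Theorem \ref{smooth}]
Given $\Lambda$, let $D$ be a ball of radius $R=1/(8\Lambda)$. Let $|e|=1$ and $r^2\le R/4$. Place the origin at the boundary point with inner normal $e$, and let $\ell(x)=e\cdot x/r^2$. If $z=y-x$ with $y\in D$ and $x\in\cC$, then
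\[
|z|^2\le2|x|^2+2|y|^2\le4R\,e\cdot(x+y)\le8R(|e\cdot z|+r^2).
\]
So $G(\ell)$ is at most the right-hand side of \eqref{B} with $C=1$. The cap has diameter at most $2\sqrt{2R}\,r$, so $I(\ell)\gtrsim h(r)$. Proposition \ref{caps} gives \eqref{B} for these $r$. For the remaining $r$ the function $h$ is bounded.
\end{proof}

\begin{proof}[Proof of {\upshape(iii)$\Rightarrow$(i)} in Theorem \ref{lip}]
Suppose that \eqref{C} fails for a cone $\Gamma$. Then there are $r_m\to0$ and unit vectors $e_m\to e_0$ with
\begin{equation}\label{fail}
1+\nu(\Gamma\setminus B_{r_m})+r_m^{-p}\int_{B_{r_m}}|e_m\cdot z|^p\,d\nu(z)=o(h(r_m)).
\end{equation}
After changing the signs of these vectors if needed, we find an open convex cone $\Gamma_0$ such that $\overline{\Gamma_0}\setminus\{0\}\subseteq\Gamma\cap\{e_0\cdot x>0\}$. Let $D$ be the corresponding truncated cone, and let $\ell_m(x)=e_m\cdot x/(cr_m)$. If $c>0$ is small and fixed, then for all large $m$ we have $\ell_m\in\cL$, $\cC\subseteq B_{r_m}$ and $(D-\cC)\setminus B_{r_m}\subseteq\Gamma$. Thus $I(\ell_m)\gtrsim h(r_m)$, while $G(\ell_m)=o(h(r_m))$ by \eqref{fail}. By Proposition \ref{caps}, $D$ is not an extension set.
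\end{proof}

\section{The Dirichlet problem and other applications}\label{sec:app}

We first record two consequences for the forms restricted to a set. For $p=2$ the norm of $H_\nu(\mR^n)$ is determined by the symbol $\psi_\nu(\xi)=\int(1-\cos\xi\cdot z)\,d\nu(z)$. Extension carries this over to domains, where the Fourier transform is not available.

\begin{cor}
Let $p=2$. Let $D$ be a half-space, or a $C^{1,1}$ set with $\nu$ satisfying \eqref{B}, or a Lipschitz set with $\nu$ satisfying \eqref{C}. If $\nu'$ is a symmetric L\'evy measure with $\psi_{\nu'}\le C(1+\psi_\nu)$, then $H_\nu(D)$ embeds continuously in $H_{\nu'}(D)$.
\end{cor}
\begin{proof}
Extend the function, apply Plancherel's theorem, and restrict to $D$.
\end{proof}

For the fractional Laplacian the next result is due to Bogdan, Burdzy and Chen \cite{BBC}. There it decides whether the censored stable process approaches the boundary. We say that a compact set has \emph{zero capacity} if there are functions of arbitrarily small $W^p_\nu(\mR^n)$ norm which are at least $1$ a.e.\ in a neighborhood of the set.

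\begin{cor}
Let $D$ be a $C^{1,1}$ set with $\nu$ satisfying \eqref{B}, or a Lipschitz set with $\nu$ satisfying \eqref{C}. Then $C_c^\infty(D)$ is dense in $W^p_\nu(D)$ if and only if $\partial D$ has zero capacity.
\end{cor}
\begin{proof}
For finite $\nu$ both statements are true, so let $\nu$ be infinite. By cutting off and mollifying, $C_c^\infty(\mR^n)$ is dense in $W^p_\nu(\mR^n)$. Since $D$ is an extension set, its restrictions are dense in $W^p_\nu(D)$.

If $\partial D$ has zero capacity, then after truncation we have $v_m\to0$ in $W_\nu^p(\mR^n)$ with $v_m=1$ near $\partial D$. For $\varphi\in C_c^\infty(\mR^n)$ the functions $\varphi(1-v_m)\one_D$ have compact support in $D$ and tend to $\varphi$ in $W^p_\nu(D)$. It remains to mollify them.

Conversely, take $\varphi\in C_c^\infty(\mR^n)$ equal to $1$ near $\partial D$, and $\varphi_m\in C_c^\infty(D)$ tending to $\varphi$ in $W^p_\nu(D)$. Then $2E(\varphi-\varphi_m)\to0$. These functions are at least $1$ near $\partial D$, by the remark at the end of Section \ref{sec:ext}.
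\end{proof}

We finish with the problem \eqref{DP}, so let $p=2$. Following \cite{FKV} and \cite{R}, let $V^\Omega_\nu$ consist of the functions $u$ on $\mR^n$ with $u\in L^2(\Omega)$ and $\int_\Omega\int|\nabla_zu(x)|^2d\nu(z)\,dx<\infty$. A \emph{weak solution} is a function $u\in V^\Omega_\nu$ such that $u=g$ a.e.\ in $\Omega^c$ and
\[
\frac12\iint\nabla_zu(x)\,\nabla_z\varphi(x)\,d\nu(z)\,dx=\int_\Omega f\varphi\,dx
\]
for all $\varphi\in V^\Omega_\nu$ which vanish a.e.\ in $\Omega^c$. By \cite[Section 4]{R}, if $\Omega$ is bounded, $f\in L^2(\Omega)$, and $g$ is the restriction of an element of $V^\Omega_\nu$, then there is exactly one weak solution.

\begin{cor}\label{dirichlet}
The problem \eqref{DP} has a weak solution for every bounded $C^{1,1}$ set $\Omega$, every $f\in L^2(\Omega)$ and every $g\in H_\nu(\Omega^c)$ if and only if $\nu$ satisfies \eqref{B}. The same holds with Lipschitz sets and \eqref{C}. The solution is unique and belongs to $H_\nu(\mR^n)$.
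\end{cor}
\begin{proof}
A function $u\in V^\Omega_\nu$ with $u|_{\Omega^c}\in H_\nu(\Omega^c)$ belongs to $H_\nu(\mR^n)$, and $H_\nu(\mR^n)\subseteq V^\Omega_\nu$. Hence solvability for all $g\in H_\nu(\Omega^c)$ is equivalent to $\Omega^c$ being an extension set. Sufficiency follows from Theorems \ref{smooth} and \ref{lip}, applied to $\mR^n\setminus\overline\Omega$.

If the relevant condition fails, then some ball, respectively some bounded convex open set, $D$ is not an extension set. Let $\Omega=B_R\setminus\overline D$, where $\overline D\subseteq B_R$. Take $g\in H_\nu(D)$ which has no extension, and put $g=0$ outside $B_R$. Then $g\in H_\nu(\Omega^c)$, and there is no weak solution.
\end{proof}

Combined with Example \ref{axes} for $\alpha_1=1/2$ and $\alpha_2=3/2$, this gives the counterexample stated in the Introduction.

\begin{rem}
Our criteria concern the whole classes of $C^{1,1}$ and Lipschitz sets. When a criterion fails, a particular set in the class may still be an extension set, as the square is for the measures of Example \ref{axes}. We do not characterize such sets.
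\end{rem}

\end{document}
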